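\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\N{\mathbb{N}}
\def\xx{\mathbf{x}}
\DeclareMathOperator{\al}{alph}
\DeclareMathOperator{\fa}{fact}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Only finitely many primitive words have a large exponent in an HD0L language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every HD0L-system $H$ there is an integer $K$ such that $u^K$ belongs to the factorial language of $H$ for only finitely many primitive words $u$.
Both morphisms may be erasing, which settles a conjecture of Klouda and Starosta.
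The threshold $K$ is explicit and independent of the outer morphism.
Over $d$ letters it is polynomial in the size of the iterated morphism, and the least possible degree is $\exp\Theta(\sqrt{d\log d})$.
It follows that a morphic word with arbitrarily high powers contains all powers of a single non-empty word, and that finiteness of the critical exponent of a morphic word is decidable.
\end{abstract}

\section{Introduction}

The study of powers in words goes back to A.~Thue~\cite{Thue}, who obtained an infinite binary word without cubes by iterating a morphism.
The supremum of the exponents occurring in a language is its critical exponent.
It can be infinite for two reasons.
Either all powers of one word are present, or higher and higher exponents are reached only by longer and longer words.
The latter happens in a Sturmian word whose slope has unbounded partial quotients.

A.~Ehrenfeucht and G.~Rozenberg~\cite{ER} showed that the second possibility never arises for a D0L-system, and that the first one is decidable.
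F.~Mignosi and P.~S\'e\'ebold~\cite{MS} proved more: a D0L-system has a constant $M$ such that the presence of $u^M$ forces the presence of all powers of $u$.
An algorithm listing the primitive words of unbounded exponent is given in~\cite{KS15}.

This article deals with HD0L-systems.
Their factorial language $L_H$ consists of the factors of the words $\Psi(\varphi^n(w))$, where $\varphi$ is an endomorphism and $\Psi$ is a second morphism.
The set of factors of any morphic word has this form.
The results above do not carry over directly, since $\Psi$ can create powers that have no counterpart in $\varphi^n(w)$.
K.~Klouda and \v{S}.~Starosta~\cite{KS} proved that $L_H$ contains finitely many primitive words of unbounded exponent if $\Psi$ is non-erasing, and conjectured that this hypothesis is unnecessary.
Their theorem does not restrict the words whose exponent is large but finite.

Our main result (Theorem~\ref{th:main}) removes the hypothesis and replaces ``unbounded'' by an explicit finite threshold.
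Suppose that $\varphi$ acts on $d$ letters whose images have length at most $m$, where $m\ge2$.
Then only finitely many primitive words $u$ satisfy $u^K\in L_H$, where
\[
K=|w|\,m^{13(g(2d)+d^2+2)}
\]
and $g$ is Landau's function.
Landau's function cannot be avoided here: the degree in $m$ of any such threshold is at least $g(\lfloor (d-1)/2\rfloor)-1$ (Theorem~\ref{th:lower}).
We also extend the theorems of Ehrenfeucht--Rozenberg and Mignosi--S\'e\'ebold to all HD0L-systems, with a computable constant $M$ (Corollary~\ref{co:MS} and Theorem~\ref{th:algorithm}).

Beyond D0L-systems, the closest result we know is due to J.~Bell and J.~Shallit~\cite[Theorem~1.2]{BS}, who obtained a computable $M$ for automatic words.
(They quote~\cite{MS} for morphic words, but that paper concerns D0L languages and, as they point out, does not cover automatic words.)
R.~Henry~\cite{Henry} found the optimal bound on the number of minimal components of a substitution subshift.
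Theorem~\ref{th:count} transfers this bound to the words of unbounded exponent in $L_H$.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:Ls} brings the system to a normal form and describes the iterated morphism, and Section~\ref{sec:LH} proves the main theorem.
The lower bound is in Section~\ref{sec:size}.
Section~\ref{sec:final} gives the algorithms, a consequence for word equations, and an open question.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite, $\varepsilon$ is the empty word, and $\al(x)$ is the set of letters of a word $x$.
We write $\fa(X)$ for the set of factors of the elements of $X$.
A non-empty word is \emph{primitive} if it is not a power of a shorter word.
Every non-empty word is a power of a unique primitive word, its \emph{primitive root}.
The words $xy$ and $yx$ are \emph{conjugate}.
For a morphism $\varphi$, we let $\|\varphi\|$ be the largest length of the image of a letter.
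A morphism is \emph{non-erasing} if it sends no letter to $\varepsilon$.

Throughout, $H=(\A,\B,\varphi,\Psi,w)$ is an \emph{HD0L-system}.
This means that $\varphi:\A^*\to\A^*$ and $\Psi:\A^*\to\B^*$ are arbitrary morphisms and that the \emph{axiom} $w\in\A^*$ is non-empty.
We put
\[
L_H=\fa\{\Psi(\varphi^n(w))\mid n\in\N\},\qquad d=\#\A,\qquad m=\max\{2,\|\varphi\|\}.
\]
A non-empty word is \emph{of unbounded exponent} in a language that contains all its powers.

A threshold for the exponent has to grow at least linearly with $|w|$.
Indeed, take $\varphi: a\mapsto ab,\ b\mapsto a$, the identity $\Psi$, and $w=a^k$.
Then $L_H$ contains the $k$-th powers of all the primitive words $\varphi^n(a)$.

\subsection{Results used without proof}

For a primitive word $u$, let $F(u)$ be the set of factors of $u^\omega=uuu\cdots$.
We use the following elementary facts; see~\cite{Lothaire}.
\begin{enumerate}[(P1)]
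\item If $xy,yz\in F(u)$ and $|y|\ge|u|$, then $xyz\in F(u)$.
\item The occurrences in $u^\omega$ of a given word of length at least $|u|$ start at positions congruent modulo $|u|$.
\item If all powers of $v\neq\varepsilon$ lie in $F(u)$, then the primitive root of $v$ is conjugate to $u$.
\item (Fine and Wilf) A word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$.
\end{enumerate}

\emph{Landau's function} $g(n)$ is the largest least common multiple of positive integers with sum at most $n$.
It satisfies $\log g(n)\sim\sqrt{n\log n}$~\cite{Landau}.

We need a theorem of \v{S}.~Schwarz~\cite{Schwarz} on a directed graph with $d$ vertices.
Let $P\ge(d-1)^2+1$ be a multiple of the period (the gcd of the cycle lengths) of every strongly connected component that contains a cycle.
Then the existence of a walk of length $nP$ from one given vertex to another does not depend on $n\ge1$.

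Finally, let $\sigma$ and $h$ be non-erasing morphisms such that the letter $c$ is a proper prefix of $\sigma(c)$.
By F.~Durand~\cite{Durand} and I.~Mitrofanov~\cite{Mitrofanov}, it is decidable whether $h(\lim_n\sigma^n(c))$ is ultimately periodic.
This is used only in Section~\ref{sec:final}.

\section{The language $L_\sigma$}\label{sec:Ls}

We first replace $\varphi$ by a better behaved endomorphism $\sigma$.
Write $a\to b$ if the letter $b$ occurs in $\sigma(a)$, and suppose that
\begin{equation}\label{eq:N1}
\al(\sigma^n(a))=\al(\sigma(a))\quad\text{for all letters $a$ and all }n\ge1.
\end{equation}
Then $\to$ is transitive.
We say that $b$ is \emph{lower} than $a$ if $a\to b$ and $b\not\to a$.
This is a strict partial order, and inductions on letters refer to it.

A letter $a$ is \emph{recurrent} if $a\to a$.
Its \emph{class} is then $[a]=\{b\mid a\to b\to a\}$, and we let $\tau(a)$ and $\tau'(a)$ be the first and the last letter of $\sigma(a)$ that belong to $[a]$.
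If $a$ is not recurrent, all letters of $\sigma(a)$ are lower than $a$.

\begin{definition}
An endomorphism $\sigma$ is \emph{normal} if it is non-erasing, satisfies \eqref{eq:N1}, and has $\tau\circ\tau=\tau$ and $\tau'\circ\tau'=\tau'$.
\end{definition}

The next lemma adapts the usual removal of erasing morphisms from a morphic word~\cite{CN}.
Combined with the theorem of~\cite{KS}, it is already enough to prove the conjecture made there.

\begin{lemma}\label{le:normal}
One can compute an integer $P$ with $d^2+3\le P\le g(2d)+d^2+2$, an alphabet $\CC\subset\A$, a normal endomorphism $\sigma$ of $\CC^*$ with $\|\sigma\|\le m^P$, a non-erasing morphism $h:\CC^*\to\B^*$, words $w_0,\dots,w_{P-1}\in\CC^*$ of length at most $|w|m^{P-1}$, and a finite set $E$ such that
\[
L_H=E\cup\fa\{h(\sigma^n(w_j))\mid n\in\N,\ 0\le j<P\}.
\]
Moreover, every letter of $\CC$ occurs in some $\sigma^n(w_j)$.
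\end{lemma}

\begin{proof}
Consider the graph on $\A$ with an edge from $a$ to each letter of $\varphi(a)$.
For $a$ lying on a cycle, let $t(a)$ and $t'(a)$ be the first and the last letter of $\varphi(a)$ in the strongly connected component of $a$.
Letters that have left this component cannot produce letters in it.
So the first and the last letter of $\varphi^n(a)$ in the component are $t^n(a)$ and $t'^n(a)$.

The cycles of the maps $t$ and $t'$ have total length at most $2d$.
Let $P$ be the smallest common multiple of their lengths that is at least $d^2+3$.
It satisfies the stated bounds, and $t^P$ and $t'^P$ are idempotent.
Every component with a cycle contains a cycle of $t$, so its period divides $P$.
By Schwarz's theorem, $\rho=\varphi^P$ satisfies \eqref{eq:N1}.

Let $D=\{a\in\A\mid\Psi(\rho(a))=\varepsilon\}$, and let $\delta$ be the morphism deleting the letters of $D$.
By \eqref{eq:N1}, we have $a\in D$ if and only if $\rho(a)\in D^*$.
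Hence the restrictions $\sigma$ of $\delta\rho$ and $h$ of $\Psi\rho$ to $(\A\setminus D)^*$ are non-erasing, and $\delta\rho=\sigma\delta$ and $\Psi\rho=h\delta$.
It follows that $\sigma$ satisfies \eqref{eq:N1} and that
\[
\Psi(\varphi^{(n+1)P+j}(w))=h(\sigma^n(w_j)),\qquad\text{where } w_j=\delta(\varphi^j(w)).
\]
We put $E=\fa\{\Psi(\varphi^j(w))\mid j<P\}$.

Let $a$ be recurrent for $\sigma$, and let $b$ be a letter of $\rho(a)$ in the component of $a$.
Some closed walk from $a$ visits $b$ after $P$ steps.
Repeating it $2P$ times, we find a walk from $b$ to $a$ whose length is a positive multiple of $P$.
Thus $a$ occurs in $\rho(b)$, so $b\notin D$ and $b\in[a]$.
Conversely, $[a]$ lies in the component of $a$.
Therefore $\tau(a)=t^P(a)$ and $\tau'(a)=t'^P(a)$, and $\sigma$ is normal.
It remains normal after restriction to the set $\CC$ of letters occurring in the words $\sigma^n(w_j)$.
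\end{proof}

\textbf{Global assumption}: the data of Lemma~\ref{le:normal} are fixed, except in Section~\ref{sec:size}.
We assume $\CC\neq\emptyset$, as otherwise $L_H$ is finite.
We set
\[
S=m^P,\qquad h_n=h\sigma^n,\qquad \ell_n(\xi)=|h_n(\xi)|,
\]
\[
L_\sigma=\fa\{\sigma^n(a)\mid a\in\CC,\ n\in\N\},\qquad L=\fa(h(L_\sigma))\subset L_H.
\]
Note that $\|\sigma\|\le S$ and $S\ge2^{d^2+3}\ge16d$.
Each $h_n(w_j)$ is a product of at most $|w|S/2$ words of $L$, and a factor of $u^\omega$ of length $2k|u|$ contains $u^k$.
Hence, for $k\ge1$,
\begin{equation}\label{eq:axiom}
u^{k|w|S}\in L_H\setminus E\quad\Longrightarrow\quad u^k\in L.
\end{equation}
In particular, $L$ and $L_H$ have the same words of unbounded exponent.

A word $\xi\in\CC^*$ is \emph{bounded} if the lengths $|\sigma^n(\xi)|$ are bounded, and \emph{growing} otherwise.
The first two terms below are borrowed from~\cite{ER} and~\cite{MR}.
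The third corresponds to the minimal invariant subalphabets of~\cite{KS}.

\begin{definition}
A growing letter $a$ is \emph{pushy} if the words $\sigma^n(a)$ contain arbitrarily long bounded factors, and \emph{tame} otherwise.
It is \emph{minimal} if no growing letter is lower than $a$.
\end{definition}

The image of a growing letter contains a growing letter.
So a minimal letter $c$ is recurrent, and $[c]$ is the set of growing letters of $\sigma(c)$.
For every growing $a$ there is a minimal $c$ with $a\to c$.
If $a$ is tame and $a\to b$, then $b$ is tame or bounded.

\begin{lemma}\label{le:basic}
If $a\to b$, then $a\to e\to b$ for some recurrent letter $e$.
If $\xi$ is bounded, then $\sigma^2(\xi)=\sigma(\xi)$.
\end{lemma}

\begin{proof}
The letter $b$ occurs in $\sigma^{d+2}(a)$.
So there is a chain $a\to\dots\to b$ with $d+1$ intermediate letters, and we take for $e$ one that is repeated.
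If $a$ is bounded, then so is $e$.
As $\sigma$ is non-erasing, this gives $\sigma(e)=e$ and $b=e$.
Thus $\sigma$ fixes every letter of $\sigma(a)$.
\end{proof}

Let $c$ be a growing letter and $\alpha$ a non-empty bounded word.
We say that $c$ \emph{emits} $\sigma(\alpha)$ if $\alpha c$ is a prefix of $\sigma(c)$ or $c\alpha$ is a suffix of $\sigma(c)$.
In that case $\sigma^{n+1}(c)$ contains $\sigma(\alpha)^n$, so $c$ is pushy.
A letter emits at most two words.
Let $V$ be the set of all emitted words.
The second part of the following lemma is a form of a known description of bounded factors; see~\cite{KS15,Henry}.

\begin{lemma}\label{le:bounded}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item If $a$ is growing, the prefix and the suffix of length $k$ of $\sigma^n(a)$ are eventually independent of $n$.
\item Every sufficiently long bounded word of $L_\sigma$ has a factor $\gamma^k$ with $\gamma\in V$.
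\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_0=a$, and let $\alpha_ia_{i+1}$ be the prefix of $\sigma(a_i)$ with $\alpha_i$ bounded and $a_{i+1}$ a growing letter.
The sequence $(a_i)_{i\ge d}$ is periodic.
Its terms therefore lie in one class and satisfy $a_{i+1}=\tau(a_i)$.
By normality, $a_i$ is a fixed letter $c$ for $i>d$; put $\alpha=\alpha_{d+1}$.

For $j\ge1$, the word $\sigma^{d+1+j}(a)$ begins with $\sigma(\alpha_0\cdots\alpha_d)\,\sigma^j(c)$, and $\sigma^j(c)$ begins with $\sigma(\alpha)^{j-1}\alpha c$.
If $\alpha=\varepsilon$, then $\sigma^j(c)$ is a prefix of $\sigma^{j+1}(c)$; otherwise $\sigma(\alpha)\in V$.
This proves (i) for prefixes.
It also proves (ii) for bounded prefixes of the words $\sigma^n(a)$.
Suffixes are symmetric.

Now let $\zeta\in L_\sigma$ be bounded with $|\zeta|\ge2$.
Choose the least $n$ such that $\zeta$ is a factor of $\sigma^n(a)$ for some letter $a$.
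Then $\zeta$ is a product of at most $S$ words, each a prefix or a suffix of $\sigma^{n-1}(b)$ for a letter $b$ of $\sigma(a)$.
If $\zeta$ is long, one of these words is long, and the corresponding $b$ is growing.
The previous paragraph applies.
\end{proof}

Call a sequence of integers \emph{steady} if it is eventually constant or eventually strictly increasing.
Sums and shifts of steady sequences are steady.

\begin{lemma}\label{le:growth}
For every $\xi\in\CC^*$, the sequence $\ell_n(\xi)$ is steady.
If $a$ is tame, then $\ell_{n+1}(a)\ge\frac32\ell_n(a)$ for all large $n$.
\end{lemma}

\begin{proof}
It suffices to prove the first claim for a letter $a$.
If $a$ is bounded, use Lemma~\ref{le:basic}.
If $a$ is growing and recurrent, it is a proper factor of $\sigma(a)$, so $\ell_n(a)$ increases strictly.
If $a$ is not recurrent, use $\ell_{n+1}(a)=\ell_n(\sigma(a))$ and induction.

Let $a$ be tame.
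The incidence matrix of $\sigma$ on $\{a\}\cup\al(\sigma(a))$ is block triangular.
It has a diagonal block $(0)$ for each non-recurrent letter and a positive diagonal block for each class.
The block of a minimal letter $c$ with $a\to c$ is not $(1)$, since $c$ would then emit a word.
Hence the spectral radius $\lambda$ is at least $2$.
By Perron's theorem, all eigenvalues different from $\lambda$ have smaller modulus.
So $\ell_n(a)=R(n)\lambda^n+o(\lambda^n)$ for a polynomial $R$.
We have $R\neq0$, because $\sigma(a)$ contains a letter from a class with Perron root $\lambda$ and $h$ is non-erasing.
Thus $\ell_{n+1}(a)/\ell_n(a)$ tends to $\lambda$.
\end{proof}

A \emph{link} of a recurrent letter $c$ is a factor $b\zeta b'$ of some $\sigma^n(c)$ such that $b,b'\in[c]$ and $\zeta$ has no letter in $[c]$.

\begin{lemma}\label{le:links}
Let $c$ be tame and minimal.
Then $\xx_c=\lim_n\sigma^n(\tau(c))$ is a fixed point of $\sigma$ with infinitely many growing letters, and every link of $c$ occurs in $\sigma^4(c)$.
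\end{lemma}

\begin{proof}
Let $b\in[c]$.
No letter of $[c]$ emits a word.
By normality, $\sigma(\tau(b))$ therefore begins with $\tau(b)$, and $\sigma(\tau'(b))$ ends with $\tau'(b)$.
Together with tameness, this gives the first claim.

The image of a link $b\zeta b'$ contains a link going from the last growing letter of $\sigma(b)$ to the first growing letter of $\sigma(b')$.
Call it the successor of $b\zeta b'$.
Every link arises from a link inside some $\sigma(b)$, $b\in[c]$, by repeatedly taking successors.
These initial links occur in $\sigma^2(c)$.
A successor has the form $\tau'(b)\zeta_1\tau(b')$ with $\zeta_1$ bounded.
The next one is $\tau'(b)\sigma(\zeta_1)\tau(b')$, which is its own successor by Lemma~\ref{le:basic}.
As $\sigma^n(c)$ is a factor of $\sigma^{n+1}(c)$, all links occur in $\sigma^4(c)$.
\end{proof}

\section{The language $L_H$}\label{sec:LH}

The proof rests on the following observation.
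In a high power, the longest stretch avoiding a given word $f$ is repeated many times.
If this stretch is long, the system cannot produce many copies of it without producing a longer one nearby.

For the next three lemmas, fix a non-empty word $f\in\B^*$.
A word is \emph{$f$-free} if $f$ is not its factor.
Let $\pi_n(\xi)$ and $\pi'_n(\xi)$ be the lengths of the longest $f$-free prefix and suffix of $h_n(\xi)$.
The \emph{type} of a word $x\in\B^*$ records its prefix and suffix of length $\min\{|x|,|f|\}$, and whether $x$ is $f$-free.
The type of $xy$ is determined by the types of $x$ and $y$.

\begin{lemma}\label{le:steady}
For every $\xi\in\CC^*$, the type of $h_n(\xi)$ is eventually constant, and the sequences $\pi_n(\xi)$ and $\pi'_n(\xi)$ are steady.
\end{lemma}

\begin{proof}
For the first claim it suffices to consider a letter $a$.
The prefix and the suffix stabilize by Lemmas~\ref{le:basic} and~\ref{le:bounded}.
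If $a$ is recurrent, then $h_n(a)$ is a factor of $h_{n+1}(a)$, so the presence of $f$ stabilizes too.
Otherwise use $h_{n+1}(a)=h_n(\sigma(a))$ and induction.

Consequently, for given $\xi$ and $\eta$, one of the formulas
\begin{equation}\label{eq:three}
\pi_n(\xi\eta)=\pi_n(\xi),\qquad
\pi_n(\xi\eta)=\ell_n(\xi)+\text{const},\qquad
\pi_n(\xi\eta)=\ell_n(\xi)+\pi_n(\eta)
\end{equation}
holds for all large $n$.
The first applies if $f$ occurs in $h_n(\xi)$.
The second applies if it does not, but occurs across the boundary of $h_n(\xi)$ and $h_n(\eta)$.
The third applies in the remaining case.
By Lemma~\ref{le:growth}, steadiness of $\pi_n$ thus passes to products.
We prove it for letters by induction, the step being immediate for a non-recurrent letter.

Let $a$ be recurrent.
If all $h_n(a)$ are $f$-free, then $\pi_n(a)=\ell_n(a)$.
Otherwise $f$ occurs in $h_n(\tau(a))$ for all large $n$.
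Then $\pi_{n+1}(a)=\pi_n(\alpha\tau(a))$, where $\alpha\tau(a)$ is a prefix of $\sigma(a)$ and the letters of $\alpha$ are lower than $a$.
The first two formulas in \eqref{eq:three} give a steady sequence.
The third reads
\[
\pi_{n+1}(a)=\ell_n(\alpha)+\pi_n(\tau(a)).
\]
If $\tau(a)=a$, this makes $\pi_n(a)$ eventually constant or eventually strictly increasing, according as $\alpha$ is empty or not.
The general case follows because $\tau(\tau(a))=\tau(a)$.
The proof for $\pi'_n$ is symmetric.
\end{proof}

\begin{lemma}\label{le:extend}
There is an integer $B_f>2\max\{|f|,\|h\|\}$ with the following property.
Let $\sigma(b)=\xi\eta$ for a letter $b$.
Let $x$ be a suffix of $h_n(\xi)$ and $y$ a prefix of $h_n(\eta)$ such that $xy$ is $f$-free and $|xy|\ge B_f$.
Then for every $n'>n$ there are a suffix $x'$ of $h_{n'}(\xi)$ and a prefix $y'$ of $h_{n'}(\eta)$ such that $x'y'$ is $f$-free and $|x'y'|=|xy|+1$.
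\end{lemma}

\begin{proof}
There are finitely many pairs $(\xi,\eta)$.
Choose $n_0$ from which on, for all of them, the types of $h_n(\xi)$ and $h_n(\eta)$ are constant and each of $\pi'_n(\xi)$, $\pi_n(\eta)$ is constant or strictly increasing.
Take $B_f$ larger than $2|f|$ and than $2\|h_j\|$ for all $j\le n_0+1$.
The hypothesis then forces $n>n_0$.

By symmetry, assume $|y|\ge B_f/2$.
Then $\pi_n(\eta)\ge|y|>\pi_{n_0}(\eta)$, so this sequence is strictly increasing from $n_0$ on, and $\pi_{n'}(\eta)\ge|y|+1$.
Also $\pi'_{n'}(\xi)\ge\pi'_n(\xi)\ge|x|$.
We may thus take $f$-free words $x'$ and $y'$ of lengths $|x|$ and $|y|+1$.
Since the types are constant, $x'y'$ agrees with $xy$ within distance $|f|$ of the boundary.
So $f$ does not occur across the boundary either.
\end{proof}

Let $a$ be a letter and $n\le N$.
If $\sigma^{N-n}(a)=b_1\cdots b_r$, then $h_N(a)=h_n(b_1)\cdots h_n(b_r)$.
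We call these $r$ occurrences the \emph{blocks of level $n$} of $h_N(a)$, and the letters $b_i$ their \emph{labels}.
A block of level $n+1$ with label $b$ consists of at most $S$ blocks of level $n$, whose labels spell $\sigma(b)$.

The next lemma is the key step.
Note that the exponent in it does not depend on $f$.

\begin{lemma}\label{le:gaps}
Let $u$ be primitive, $u^{S^4}\in L$ and $f\in F(u)$.
Then every $f$-free word of $F(u)$ is shorter than $B_f$.
\end{lemma}

\begin{proof}
Put $p=|u|$.
Every word of $F(u)$ of length $p+|f|-1$ contains $f$.
Let $z$ be a longest $f$-free word of $F(u)$, and suppose that $|z|\ge B_f$.
From $|z|<p+|f|<p+|z|/2$ we get $|z|<2p$.

Fix an occurrence $W$ of $u^{S^4}$ in some $h_N(a)$.
Put $T=dS(2S^2+1)$, so that $2T+5\le S^4$.
We can choose $T$ occurrences of $z$ in $W$, spaced by $2p$ and at distance at least $2p$ from both ends of $W$.
They are pairwise disjoint.

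For each of them, take the block of the lowest level that contains it.
This level is positive, as $|z|>\|h\|$; denote it by $n+1$, and the label by $b$.
The occurrence crosses a boundary between blocks of level $n$.
So we can write $\sigma(b)=\xi\eta$ and $z=xy$, where $x$ is a non-empty suffix of the part $h_n(\xi)$ of the block and $y$ is a non-empty prefix of the part $h_n(\eta)$.
There are at most $dS$ triples $(b,\xi,\eta)$.
We keep $2S^2+1$ occurrences that share the same triple.

Suppose that two of them have different levels $n+1<n'+1$.
Apply Lemma~\ref{le:extend} to the first.
It yields an $f$-free word of length $|z|+1\le2p$ placed at the boundary crossed by the second.
This word lies inside $W$, contrary to the choice of $z$.

Hence all the kept occurrences have the same level $n+1$.
Being disjoint, they lie in different blocks of that level.
A block of level $n+3$ contains at most $S^2$ blocks of level $n+1$.
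So $N\ge n+3$, and at least three blocks of level $n+3$ contain a kept occurrence.
One of these lies between two others, and hence inside $W$.
Its label $b'$ satisfies $b\in\al(\sigma^2(b'))=\al(\sigma(b'))$.
Thus $W$ contains $h_{n+2}(b)=h_{n+1}(\xi)h_{n+1}(\eta)$.
By Lemma~\ref{le:extend}, this word has an $f$-free factor longer than $z$, again a contradiction.
\end{proof}

We use Lemma~\ref{le:gaps} twice.
The first application shows that a fixed proportion of a high power is covered by a single block with a tame label.

\begin{lemma}\label{le:bigblock}
There is $p_0$ with the following property.
If $u$ is primitive, $|u|\ge p_0$, $k\ge S^4$ and $u^k\in L$, then there are a tame letter $b$ and an integer $n$ such that $h_n(b)\in F(u)$ and $\ell_n(b)\ge k|u|/S^2$.
\end{lemma}

\begin{proof}
Assume that $p=|u|$ exceeds $|h(\gamma)|$ for all $\gamma\in V$.
By (P2), $u^\omega$ does not have period $|h(\gamma)|$.
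So it has a factor $f$ of length $|h(\gamma)|+1$ whose first and last letters differ.
All powers of $h(\gamma)$ are $f$-free, and there are finitely many possible words $f$.
Lemma~\ref{le:gaps} therefore bounds, independently of $u$, the powers of $h(\gamma)$ that lie in $F(u)$.
By Lemma~\ref{le:bounded}(ii), there is a constant $B$, independent of $u$, such that
\begin{equation}\label{eq:B}
\zeta\in L_\sigma\text{ bounded},\quad h(\zeta)\in F(u)\quad\Longrightarrow\quad|h(\zeta)|<B.
\end{equation}

Choose $n_1$ such that the following holds for all $n\ge n_1$:
\begin{itemize}
\item if $b$ is pushy, then $\sigma^n(b)$ has a bounded factor of length $B$;
\item if $b$ is tame, then $\ell_n(b)\ge B$ and $\ell_{n+1}(b)\ge\frac32\ell_n(b)$.
\end{itemize}
This is possible by Lemma~\ref{le:growth}, and because $\sigma$ maps a bounded word to a bounded word at least as long.
Assume further that $p\ge B+2\max_{n\le n_1}\|h_n\|$.

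Fix an occurrence $W$ of $u^k$ in some $h_N(a)$; then $N>n_1$.
Among the blocks of level at least $n_1$ lying inside $W$, consider those maximal under inclusion.
They tile $W$, except for a prefix and a suffix shorter than $\|h_{n_1}\|$.
At each level, at most two blocks meet $W$ without lying inside it.
Hence there are at most $2S$ maximal blocks of each level.

By \eqref{eq:B}, no maximal block has a pushy label, and any run of consecutive maximal blocks with bounded labels has total length less than $B$.
Let $\Sigma$ be the total length of the maximal blocks with tame labels, and $\mu$ the largest of their lengths ($0$ if there are none).
The runs just mentioned contribute at most $\Sigma+B$ in total.
Summing a geometric series for each label gives $\Sigma\le d\cdot2S\cdot3\mu$.
Therefore
\[
kp\le2\|h_{n_1}\|+B+2\Sigma\le p+12dS\mu\le p+\tfrac34S^2\mu,
\]
and $\mu\ge kp/S^2$ follows.
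\end{proof}

For a recurrent letter $e$, let $L_e=\fa\{h_n(e)\mid n\in\N\}$.
Each word of $L_e$ occurs in $h_n(e)$ for all large $n$.
For minimal letters we adapt the classical argument bounding the powers in an aperiodic fixed point of a primitive morphism; compare~\cite{Mosse}.

\begin{lemma}\label{le:minimal}
Let $c$ be tame and minimal, and let $u$ be primitive.
\begin{enumerate}[(i)]
\item Suppose that, for some $t$, we have $h_{t+4}(c)\in F(u)$ and $\ell_t(b)\ge|u|$ for all $b\in[c]$.
Then $h(\xx_c)=v^\omega$ for a conjugate $v$ of $u$.
\item Such a $t$ exists if $|u|$ is large enough and $L_c\cap F(u)$ contains a word of length $3S^7|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{le:links}, $h_t$ maps every link of $c$ into $F(u)$.
Consecutive links of $\xx_c$ overlap in a letter of $[c]$.
By (P1), every prefix of $h_t(\xx_c)=h(\xx_c)$ lies in $F(u)$.

(ii) Put $p=|u|$, and let $t$ be the least integer with $\ell_t(b)\ge p$ for all $b\in[c]$.
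For large $p$ we have $t\ge2$.
Some $b\in[c]$ has $\ell_{t-1}(b)<p$, and $\al(\sigma(b))=\al(\sigma(c))$.
So $\ell_{t-2}(b')<p$ whenever $c\to b'$, and consequently
\begin{equation}\label{eq:levels}
\ell_{t+j}(b')<S^{j+2}p\qquad\text{whenever $c\to b'$ and $j\ge0$.}
\end{equation}
Take an occurrence of the given word in $h_N(c)$ with $N>t+5$.
By \eqref{eq:levels}, the blocks of level $t+5$ inside it have total length more than $S^7p$.
Their labels spell a factor $\zeta$ of $\sigma^{N-t-5}(c)$.
If $\zeta$ were bounded, then $\ell_{t+5}(\zeta)=\ell_1(\zeta)$ would be at most a constant, since $c$ is tame.
So for large $p$ one of the labels belongs to $[c]$, and its block contains $h_{t+4}(c)$.
\end{proof}

The second application of Lemma~\ref{le:gaps} leads from a tame letter to a minimal one, and completes the proof.

\begin{theorem}\label{th:main}
Let $H=(\A,\B,\varphi,\Psi,w)$ be any HD0L-system, let $d=\#\A$ and $m=\max\{2,\|\varphi\|\}$, and put
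\[
K=|w|\,m^{13(g(2d)+d^2+2)}.
\]
Then only finitely many primitive words $u$ satisfy $u^K\in L_H$.
\end{theorem}

\begin{proof}
For each pair of recurrent letters $e,c$ with $L_e\not\subset L_c$, fix a word $f_{e,c}\in L_e\setminus L_c$.

Let $u$ be primitive with $u^K\in L_H$, and let $p=|u|$ be large.
As $K\ge|w|S^{13}$, we get $u^{S^{12}}\in L$ from \eqref{eq:axiom}.
Lemma~\ref{le:bigblock} gives a tame letter $b$ and an integer $n$ with $h_n(b)\in F(u)$ and $\ell_n(b)\ge S^{10}p$.
In particular, $n$ tends to infinity with $p$.

Some letter $b'$ of $\sigma^2(b)$ has $\ell_{n-2}(b')\ge S^8p$.
By Lemma~\ref{le:basic}, there is a recurrent $e$ with $b\to e\to b'$.
Then
\[
h_{n-1}(e)\in F(u)\qquad\text{and}\qquad\ell_{n-1}(e)\ge S^8p\ge3S^7p.
\]
For large $p$ the letter $e$ is growing.
Let $c$ be a minimal letter with $e\to c$.
It is tame because $b$ is.

Suppose that $L_e\not\subset L_c$, and let $f=f_{e,c}$.
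As $n$ is large, $f$ occurs in $h_{n-1}(e)$, so $f\in F(u)$.
The word $h_{n-2}(c)$ also occurs in $h_{n-1}(e)$.
It is $f$-free, and longer than $B_f$ as $n$ is large.
This contradicts Lemma~\ref{le:gaps}.

Hence $h_{n-1}(e)\in L_c$.
By Lemma~\ref{le:minimal}, $p$ is the least period of $h(\xx_c)$.
There are at most $d$ letters $c$, so $p$ is bounded.
\end{proof}

\begin{corollary}\label{co:MS}
For every HD0L-system $H$ there is $M$ such that every non-empty word $u$ with $u^M\in L_H$ is of unbounded exponent in $L_H$.
In particular, if $L_H$ contains arbitrarily high powers, then it contains all powers of one non-empty word.
\end{corollary}

\begin{proof}
It suffices to consider primitive $u$.
Among the finitely many words of Theorem~\ref{th:main}, take those that are not of unbounded exponent, and choose $M\ge K$ larger than all their exponents in $L_H$.
\end{proof}

The words of unbounded exponent can now be counted.
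The case distinction below is the one used in~\cite{KS}, and the count follows Henry's for substitution subshifts~\cite{Henry}.

\begin{theorem}\label{th:count}
A primitive word is of unbounded exponent in $L_H$ if and only if it is conjugate to
\begin{enumerate}[(a)]
\item the primitive root of $h(\gamma)$ for some $\gamma\in V$, or
\item a word $v$ with $h(\xx_c)=v^\omega$ for some tame minimal letter $c$.
\end{enumerate}
These words form at most $\max\{d,2d-4\}$ conjugacy classes, and this bound is attained for every~$d$.
\end{theorem}

\begin{proof}
The words in (a) and (b) are of unbounded exponent in $L$.
Conversely, let $u$ be primitive and of unbounded exponent in $L$.
There are words $\zeta_k\in L_\sigma$ with $|\zeta_k|\ge k$ and $h(\zeta_k)\in F(u)$.
If they contain arbitrarily long bounded factors, Lemma~\ref{le:bounded}(ii) and (P3) give (a).

Otherwise, fix $n\ge1$.
For large $k$, the word $\zeta_k$ is a product of words $\sigma^n(b)$, apart from at most $\|\sigma^n\|$ letters at each end.
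This product is too long to be bounded, so one of the letters $b$ is growing.
Hence $\zeta_k$ contains $\sigma^{n-1}(c)$ for a minimal $c$.
One letter $c$ serves for infinitely many $n$, and so for all $n$.
This letter is tame and $L_c\subset F(u)$, which gives (b).

A growing letter accounts for at most two classes, since a tame letter emits nothing.
If there are at least two bounded letters, we get at most $2(d-2)$ classes.
If there is exactly one, then (a) gives at most one class and (b) at most $d-1$.
If there is none, only (b) occurs and gives at most $d$.

For sharpness, let $\Psi$ be the identity and let the axiom contain all letters.
The morphism $a_i\mapsto a_i^2$, $1\le i\le d$, gives $d$ classes.
The morphism fixing $0$ and $1$ and sending $c_i$ to $0^{2i-1}1\,c_i\,0^{2i}1$, $1\le i\le d-2$, gives $2d-4$.
\end{proof}

\section{Notes on the size of the threshold}\label{sec:size}

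Landau's function entered our bound through the passage to a power of $\varphi$.
We now show that it belongs to the problem.
We need a sequence $\Psi(\varphi^n(\xi))$ that stays constant for a very long time without being constant.

Call a map $\{0,1\}^r\to\{0,1\}^*$ \emph{separable} if it is a pointwise concatenation of finitely many maps, each depending on a single coordinate.
Over a free group, iterated commutators compute a conjunction in this way, as in D.~Barrington's theorem~\cite{Barrington}.
The next lemma achieves this without inverses.

\begin{lemma}\label{le:separable}
For every $r\ge1$ there are distinct binary words $x,y$ of equal length such that every map $\{0,1\}^r\to\{x,y\}$ is separable.
\end{lemma}

\begin{proof}
For $r=1$ take $x=0$ and $y=1$.
Assume that $x,y$ work for $r$, and put
\[
X=x^{r+1}y^r,\qquad Y=x^r\,y\,x\,y^{r-1}.
\]
These words are distinct and of equal length.
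We first show that a map on $\{0,1\}^{r+1}$ equal to $Y$ at one point $(e,e')$ and to $X$ elsewhere is separable.

For $z\in\{0,1\}^r$, let $\Delta(z)$ be the number of coordinates in which $z$ differs from $e$.
The maps $x^{r-\Delta(z)}$ and $y^{\Delta(z)}$ are separable.
View $x^ry^r$ as a sequence of $2r$ terms, and cut it after $r+1-\Delta(z)$ terms:
\[
x^ry^r=U(z)\,U'(z).
\]
Then $U(z)$ is $x^{r-\Delta(z)}$ followed by one term, and $U'(z)$ consists of $r-1$ terms followed by $y^{\Delta(z)}$.
Each of these $r$ terms is a map $\{0,1\}^r\to\{x,y\}$, so $U$ and $U'$ are separable.
Let $i(z')=1$ if $z'=e'$, and $i(z')=0$ otherwise.
The map
\[
(z,z')\mapsto x^{1-i(z')}\,U(z)\,x^{i(z')}\,U'(z)
\]
is separable.
It equals $X$ if $z'\neq e'$.
It also equals $X$ if $z\neq e$, because $U(z)$ is then a power of $x$.
At $(e,e')$ it equals $Y$.

Now let $\Phi:\{0,1\}^{r+1}\to\{X,Y\}$ be arbitrary.
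Put $N=2^{r+1}-1$, and let $\nu(z)\in\{0,\dots,N\}$ be the number with binary digits $z$.
The maps $X^{\nu(z)}$ and $X^{N-\nu(z)}$ are separable.
Let $\Phi_j(z)$ be $\Phi(z)$ if $\nu(z)=j$, and $X$ otherwise.
Each $\Phi_j$ is constant or of the kind just treated.
Hence
\[
X^{N-\nu(z)}\,\Phi_0(z)\cdots\Phi_N(z)\,X^{\nu(z)}=X^N\Phi(z)X^N
\]
is separable.
So the words $X^{2N+1}$ and $X^NYX^N$ work for $r+1$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $d\ge3$ and $Q=g(\lfloor(d-1)/2\rfloor)$.
There is a constant $C_d$ with the following property.
For every $s\ge4$ there is an HD0L-system $H$ with $\#\A\le d$, $\#\B=2$, $|w|=1$ and $\|\varphi\|\le C_ds$ such that $u^{s^{Q-1}-1}\in L_H$ for infinitely many primitive words $u$.
\end{theorem}

\begin{proof}
Choose $q_1,\dots,q_r$ with sum at most $(d-1)/2$ and least common multiple $Q$.
Take letters $a_{i,j,k}$ with $1\le i\le r$, $j\in\{0,1\}$ and $k\in\mathbb Z/q_i\mathbb Z$.
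Put $\varphi(a_{i,j,k})=a_{i,j,k-1}$, $\Psi(a_{i,j,0})=j$, and $\Psi(a_{i,j,k})=\varepsilon$ for $k\neq0$.
Then $\Psi(\varphi^n(a_{i,j,k}))$ is $j$ if $n\equiv k\pmod{q_i}$, and is empty otherwise.
So every sequence of binary words with period $q_i$ has the form $\Psi(\varphi^n(\xi))$, and so does every termwise product of such sequences.

Apply Lemma~\ref{le:separable} to the conjunction of the $r$ conditions $q_i\mid n$.
We obtain a word $\xi$ and distinct words $x,y$ of equal length such that $z_n=\Psi(\varphi^n(\xi))$ equals $y$ if $Q\mid n$, and $x$ otherwise.

Add a letter $c$ with $\varphi(c)=(c\xi)^{s-1}c$ and $\Psi(c)=0$, and take it as the axiom.
Then $\|\varphi\|\le(|\xi|+1)s$.
The words $v_n=\Psi(\varphi^n(c))$ satisfy $v_{n+1}z_n=(v_nz_n)^s$.
For a multiple $n$ of $Q$, put
\[
u=v_{n+1}x=(v_ny)^{s-1}v_nx.
\]
Since $z_{n+1}=\dots=z_{n+Q-1}=x$, we have $v_{n+Q}\,x=u^{s^{Q-1}}$.
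Thus $u^{s^{Q-1}-1}\in L_H$.

Suppose that $u=v^j$ with $j\ge2$.
As $s\ge4$, we have $|v|+|v_ny|\le(s-1)|v_ny|$.
By (P4), $v$ and $v_ny$ are powers of a common word.
Then $u$ has period $|v_ny|$, which gives $x=y$, a contradiction.
So $u$ is primitive, and its length grows with $n$.
\end{proof}

Let $\kappa(d)$ be the infimum of the numbers $\kappa$ such that, for some constant $C$, Theorem~\ref{th:main} holds for all systems on $d$ letters with $K=\lceil C|w|m^\kappa\rceil$.
Theorems~\ref{th:main} and~\ref{th:lower} give the following.

\begin{corollary}\label{co:kappa}
For $d\ge3$ we have $g(\lfloor(d-1)/2\rfloor)-1\le\kappa(d)\le13(g(2d)+d^2+2)$.
Hence $\log\kappa(d)=\Theta(\sqrt{d\log d})$.
\end{corollary}

\section{Final remarks}\label{sec:final}

\subsection{Deciding whether the critical exponent is finite}

The choice of the words $f_{e,c}$ in the proof of Theorem~\ref{th:main} was not effective.
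It can be avoided at the cost of a larger threshold.

\begin{theorem}\label{th:algorithm}
Given an HD0L-system $H$, one can compute the primitive words of unbounded exponent in $L_H$, and an integer $M$ as in Corollary~\ref{co:MS}.
In particular, it is decidable whether the critical exponent of $L_H$ is finite.
\end{theorem}

\begin{proof}
A letter $a$ is bounded if and only if $\sigma^2(a)=\sigma(a)$.
By Lemma~\ref{le:bounded}(ii), applied to the alphabet $\{a\}\cup\al(\sigma(a))$, it is pushy if and only if some letter of $\sigma(a)$ emits a word.
So $V$ and the tame minimal letters $c$ are computable.

Every prefix of $\xx_c$ occurs in it infinitely often.
Hence $h(\xx_c)$ is purely periodic as soon as it is ultimately periodic, and the latter is decidable~\cite{Durand,Mitrofanov}.
If it is periodic, we find the period by searching for a pair $(u,t)$ as in Lemma~\ref{le:minimal}(i).
Theorem~\ref{th:count} now gives the list.
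By Corollary~\ref{co:MS}, the critical exponent is finite exactly when the list is empty.

We turn to $M$.
For a given $f$, the types of the words $h_{n+1}(a)$, $a\in\CC$, are determined by those of the words $h_n(a)$.
So they have stabilized once they agree for two consecutive values of $n$.
This also decides whether $f\in L_H$.
The threshold for the inequality in Lemma~\ref{le:growth} can be computed from the closed form of $\ell_n(a)$, which has a single dominant root.
The other constants in Lemmas~\ref{le:bounded}--\ref{le:minimal} are then given by their proofs.
Below, ``large'' means larger than a computable constant.

We compute, for each tame letter $a$, a number $K_a$ with this property:
\begin{quote}
if $u$ is primitive, $p=|u|$ is large, $h_n(a)\in F(u)$ and $\ell_n(a)\ge K_ap$, then $u$ is of unbounded exponent in $L$.
\end{quote}
For minimal $a$, take $K_a=3S^7$ by Lemma~\ref{le:minimal}.
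Otherwise, proceed by induction and let $K'$ be the maximum of $K_b$ over the tame letters $b$ lower than $a$.
It suffices to find a lower letter $b$ and an integer $j$ with $h_j(b)\in F(u)$ and $\ell_j(b)\ge K'p$; for large $p$ this letter is tame.

Suppose first that all letters of $\sigma(a)$ are lower than $a$, except possibly for one occurrence of $a$.
By Lemma~\ref{le:growth}, the lower letters account for at least a third of $h_n(a)=h_{n-1}(\sigma(a))$.
So $K_a=3SK'$ works.

In the remaining case, $a$ is recurrent and $\sigma^2(a)$ has at least three occurrences of letters of $[a]$.
Let $b$ be a growing letter lower than $a$.
The image under $\sigma^{j+1}$ of the second of these occurrences contains $\sigma^j(b)$, which has no letter in $[a]$.
So $a$ has arbitrarily long links.
By Dickson's lemma, a search finds an integer $J$ and two links $e\zeta e'$ and $e\zeta'e'$ in $\sigma^J(a)$ such that $\zeta'$ is longer than $\zeta$ and contains every letter at least as often.
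Increase $J$ so that $(3/2)^J\ge K'|\zeta'|$, and put $K_a=S^{J+2}$.

Let $t$ be the least integer such that $\ell_t\ge p$ on all of $[a]$.
The derivation of \eqref{eq:levels} applies with $a$ in place of $c$.
It gives $\ell_{t+J}(a)<K_ap$, so $n>t+J$.
Hence $h_t$ maps both links into $F(u)$.
By (P2), applied to $h_t(e)$ and $h_t(e')$, we have $\ell_t(\zeta')\equiv\ell_t(\zeta)\pmod p$.
As $\ell_t(\zeta')>\ell_t(\zeta)$, it follows that $\ell_t(\zeta')\ge p$.
So some letter $b'$ of $\zeta'$ has $\ell_t(b')\ge p/|\zeta'|$.
For large $p$ this letter is tame and $t$ is large, so Lemma~\ref{le:growth} gives $\ell_{t+J}(b')\ge K'p$.
The letter $b'$ is lower than $a$, and $h_{t+J}(b')$ is a factor of $h_n(a)$.
This completes the induction.

Let $k$ be an integer that is at least $S^4$ and at least $S^2K_a$ for all tame $a$.
By \eqref{eq:axiom} and Lemma~\ref{le:bigblock}, every primitive $u$ of large length with $u^{k|w|S}\in L_H$ is of unbounded exponent.
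For each shorter primitive word that is not on the list, search for a power outside $L_H$.
Take for $M$ the maximum of $k|w|S$ and the exponents found.
\end{proof}

\subsection{A consequence for word equations}

A system of constant-free word equations is \emph{independent} if each of its equations is violated by some solution of all the others.
The largest such systems in free monoids that we know from the literature have $\Theta(n^4)$ equations in $n$ unknowns~\cite{KP}.
Lemma~\ref{le:separable} gives an independent system of $2^r$ equations in $4r$ unknowns.

To see this, consider the $4r$ maps that send $z\in\{0,1\}^r$ to the letter $j$ if $z_i=k$ and to $\varepsilon$ otherwise, where $1\le i\le r$ and $j,k\in\{0,1\}$.
Every separable map is a product of these, and we treat them as unknowns.
For each $e\in\{0,1\}^r$, form an equation between a product representing the constant map $x$ and a product representing the map equal to $y$ at $e$ and to $x$ elsewhere.
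Evaluating the unknowns at $z$ violates exactly the equation indexed by $z$.

\subsection{The optimal degree}

Corollary~\ref{co:kappa} determines $\log\kappa(d)$ only up to a constant factor.
It places the limit points of $\log\kappa(d)/\sqrt{d\log d}$ between $1/\sqrt2$ and $\sqrt2$.
We do not know whether this ratio converges.

\end{document}
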